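# A short proof of Garrido's commensurability theorem for the Gupta–Sidki group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every infinite finitely generated subgroup of the Gupta–Sidki 3-group $G$ is commensurable with $G$ or $G\times G$. The main idea is to keep one generating set fixed and add up the lengths of its sections over an orbit. The proof uses neither Pervova's theorem on maximal subgroups, nor the congruence subgroup property, nor the structure theory of almost normal subgroups.

## 1. Introduction

Let $G=\langle a,b\rangle$ be the Gupta–Sidki 3-group [GS1]. Two groups are *commensurable* if they have isomorphic subgroups of finite index.

**Theorem 1** (Garrido [Ga]). *Every infinite finitely generated subgroup of $G$ is commensurable with $G$ or $G\times G$.*

We deduce this from the following explicit form of the *subgroup induction property*. Here $H_v$ is the group that the stabiliser of a vertex $v$ in $H$ induces on the subtree below $v$.

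**Theorem 2.** *If $H\le G$ is finitely generated, then for all but finitely many vertices $v$ the group $H_v$ is one of $1$, $\langle a\rangle$, $\langle b\rangle$, $G$.*

### Previous proofs

Garrido follows the strategy that Grigorchuk and Wilson [GW] used for the first Grigorchuk group. She proves the subgroup induction property by induction on the maximal length of a generator. Passing to Schreier generators can triple this length, so two levels of contraction are needed, and lengths 1, 2 and 3 each require a separate analysis. Her proof also uses Pervova's theorem that all maximal subgroups of $G$ have finite index [Pe], and the congruence subgroup property.

Francoeur and Leemann [FL] extended the subgroup induction property to all torsion GGS groups. They deduce commensurability without the congruence subgroup property, using instead structure theorems on almost normal subgroups of branch groups from [GaW] and [FGLN]. The finer descriptions of finitely generated subgroups in [GLN] and [FGLN] take the subgroup induction property as input.

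### What is new

The contribution of this paper is the proof. It has three steps.

1. **An orbit sum replaces the maximal length** (Lemma 2). The sum never increases along a ray, and this reduces Theorem 2 to level-transitive subgroups. No Schreier generators, contraction constants or small cases appear.
2. **Two minimal choices replace Pervova's theorem** (Lemma 3). For a level-transitive subgroup we find a section containing $b$, and then one containing both $b$ and $a$.
3. **A stronger induction hypothesis replaces the congruence subgroup property and the structure theorems** (Lemma 5). The only subdirect products we have to examine have $G$ itself as a factor.

The proof of Theorem 1 occupies Sections 2–4 and relies on no quoted result about $G$. The two classical facts that it needs are proved in Section 5. Section 6 records by-products: subgroup separability and the extension to all torsion GGS groups.

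## 2. Notation and lengths

Let $X=\mathbb Z/3$. The vertices of the tree are the finite words over $X$, and automorphisms act on the left. The *section* $g_v$ of an automorphism $g$ is defined by $g(vw)=g(v)\,g_v(w)$. Thus
$$(gh)_v=g_{h(v)}h_v,\qquad (g^{-1})_{g(v)}=(g_v)^{-1},\qquad g_{vw}=(g_v)_w. \tag{1}$$
If $g$ fixes the first level, we write $g=(g_0,g_1,g_2)$. The generators of $G$ are given by
$$a(xw)=(x+1)w,\qquad b=(b,a,a^{-1}).$$
(Listing the letters in the order $1,2,0$ gives the usual form $(a,a^{-1},b)$.) The groups $A=\langle a\rangle$ and $B=\langle b\rangle$ have order 3. By (1), sections of elements of $G$ lie in $G$.

The *sections of a subgroup* $H\le G$ are the groups $H_v=\{h_v : h\in H,\ h(v)=v\}$. Writing $H\cdot v$ for an orbit, we have
$$(H_v)_w=H_{vw},\qquad |H\cdot vw|=|H\cdot v|\,|H_v\cdot w|,\qquad H_{h(v)}=h_vH_vh_v^{-1}\quad(h\in H). \tag{2}$$
Call $H$ *level-transitive* if it is transitive on every level. By (2), its sections are then level-transitive too.

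Define the homomorphism $\alpha:G\to\mathbb Z/3$ by $g(x)=x+\alpha(g)$ for $x\in X$. Its kernel $\mathrm{St}$ is generated by the three conjugates
$$b=(b,a,a^{-1}),\qquad c=aba^{-1}=(a^{-1},b,a),\qquad d=a^{-1}ba=(a,a^{-1},b). \tag{3}$$
Hence $G_x=G$ for all $x\in X$. By (2), $G$ is level-transitive.

A *subdirect product* is a subgroup of a direct product that projects onto each factor. An element of $G$ that fixes one letter fixes all three. So for every $H\le G$,
$$H\cap \mathrm{St}\ \text{ has index at most 3 in $H$ and is a subdirect product of } H_0,H_1,H_2. \tag{4}$$

Call $b$ and $b^{-1}$ the *$b$-letters*. Let $\ell(g)$ be the least number of $b$-letters in a word in $a^{\pm1},b^{\pm1}$ representing $g$. Then $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$. Also $\ell(g)=0$ exactly when $g\in A$.

**Lemma 1.** *There is a homomorphism $\beta:G\to\mathbb Z/3$ with $\beta(a)=0$ and $\beta(b)=1$. For every $g\in G$ the following hold.*

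* (a) *$\sum_{x\in X}\ell(g_x)\le\ell(g)$. If $\ell(g_x)\ge\ell(g)$ for some $x\in X$, then $g_x\in B$.*
* (b) *$\sum_{x\in X}\beta(g_x)=\beta(g)$ and $\sum_{x\in X}\alpha(g_x)=0$.*
* (c) *If $g\notin\mathrm{St}$, then each $f=(g^3)_x$, $x\in X$, satisfies $f\in \mathrm{St}$, $\beta(f)=\beta(g)$ and $\ell(f)\le\ell(g)$.*

*Proof.* Let $\omega$ be a word for $g$ with $m$ $b$-letters. Applying (1) letter by letter gives words $\omega_0,\omega_1,\omega_2$ for $g_0,g_1,g_2$. A letter $a^{\pm1}$ of $\omega$ contributes nothing. A letter $b^\varepsilon$ contributes one letter to each of the three words, namely $b^\varepsilon,a^\varepsilon,a^{-\varepsilon}$ in some order.

So each $\omega_x$ has exactly $m$ letters, and the three words have $m$ $b$-letters in total. In particular, an $\omega_x$ with at least $m$ $b$-letters consists only of $b$-letters. Taking $m=\ell(g)$ gives (a).

Suppose that some word $\omega$ represents $1$ and has $b$-exponent sum nonzero modulo 3. Choose it with $m$ minimal. One of the $\omega_x$ has the same two properties, so by minimality it consists only of $b$-letters. This is impossible, because $b$ has order 3. Thus the $b$-exponent sum defines $\beta$, and (b) follows from the description of the $\omega_x$.

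Finally, if $g\notin\mathrm{St}$, then $(g^3)_x$ is the product of $g_0,g_1,g_2$ in some order. So (c) follows from (a) and (b). ∎

## 3. Sections of finitely generated subgroups

**Lemma 2.** *Let $H\le G$ be finitely generated. Every infinite ray from the root contains a vertex $v$ such that $H_v$ is level-transitive or $H_v\le B$.*

*Proof.* Fix a finite generating set $S$ of $H$, and put
$$W(v)=\sum_{s\in S}\ \sum_{w\in H\cdot v}\ell(s_w).$$
Every vertex of $H\cdot vx$ is a child of a vertex of $H\cdot v$, so $W(vx)\le W(v)$ by Lemma 1(a). Hence $W$ is constant along the ray from some vertex $v$ on.

By (2), each step along the ray multiplies the size of the $H$-orbit by 1 or 3. If every step from $v$ on multiplies it by 3, then $H_v$ is level-transitive, again by (2).

Otherwise the ray has consecutive vertices $u,ux$ with $W(ux)=W(u)$ and $|H\cdot ux|=|H\cdot u|$. Each $w\in H\cdot u$ then has exactly one child $w'$ in $H\cdot ux$. The inequalities $\ell(s_{w'})\le\ell(s_w)$ add up to the equality $W(ux)=W(u)$, so they are all equalities. By Lemma 1(a),
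$$s_{w'}\in B\qquad\text{for all } s\in S \text{ and } w'\in H\cdot ux.$$
By (1), the same holds with any element of $H$ in place of $s$. Hence $H_{ux}\le B$. ∎

The next lemma is a weak form of a known consequence of Pervova's theorem (see [Ga] and [Le, Corollary 5.6]). We prove it directly. The descent in Step 1 is that of the torsion proof in [GS1], and the idea of recovering the generators in a section comes from [Pe].

**Lemma 3.** *If $H\le G$ is level-transitive, then $H_w=G$ for all vertices $w$ of some level.*

*Proof. Step 1: some section of $H$ contains $b$.* Every $h\in\mathrm{St}$ satisfies
$$\alpha(h_0)=\beta(h_2)-\beta(h_1), \tag{5}$$
since the generators (3) do. As $H_0$ is transitive on $X$, some $h\in H\cap\mathrm{St}$ has $\alpha(h_0)\ne0$. So $\beta$ is nonzero on $H_1$ or on $H_2$.

Among all elements $g$ of all sections of $H$ with $\beta(g)\neq0$, choose one with $\ell(g)$ minimal. By Lemma 1(c) we may assume $g\in\mathrm{St}$, so that each $g_x$ lies in a section of $H$. By Lemma 1(b), $\beta(g_x)\ne0$ for some $x$. Minimality gives $\ell(g_x)\ge\ell(g)$, so $g_x=b^{\pm1}$ by Lemma 1(a).

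*Step 2: some section of $H$ equals $G$.* If $t(0)\ne0$, then $t^{-1}bt$ fixes $0$ and has section $t_0^{-1}a^{\pm1}t_0$ there. So for every $K\le G$,
$$b,\,t\in K\ \text{ and }\ t(0)\neq0\quad\Longrightarrow\quad b,\ t_0^{-1}a\,t_0\in K_0. \tag{6}$$
Apply this to the level-transitive section found in Step 1. It shows that some section $K$ of $H$ contains both $b$ and a conjugate $z^{-1}az$ with $z\in G$. Choose such a pair $(K,z)$ with $\ell(z)$ minimal. Multiplying $z$ on the left by a power of $a$, we may assume $z\in\mathrm{St}$.

For $x=1,2$, the element $t=z^{-1}a^xz\in K$ has $t(0)=x$ and $t_0=z_x^{-1}z_0$. By (6), minimality and Lemma 1(a),
$$\ell(z_x)+\ell(z_0)\ \ge\ \ell(z)\ \ge\ \ell(z_0)+\ell(z_1)+\ell(z_2)\qquad(x=1,2).$$
Hence $\ell(z_1)=\ell(z_2)=0$ and $\ell(z_0)=\ell(z)$. So $z_1\in A$, and $z_0\in B$ by Lemma 1(a). Now (6), with $x=1$, says that $K_0$ contains $b$ and $z_0^{-1}az_0$. Therefore $K_0=G$.

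By (2), the sections of $H$ at any one level are conjugate in $G$. The lemma follows. ∎

**Proof of Theorem 2.** Every section of one of the groups $1,A,B,G$ is again one of these groups. So the set of vertices $v$ with $H_v\notin\{1,A,B,G\}$ is closed under taking prefixes. If this set is infinite, it contains a ray, by König's lemma.

No vertex $v$ of this ray has $H_v\le B$. By Lemma 2, some vertex $v$ of the ray has $H_v$ level-transitive. By Lemma 3, some vertex $vw$ of the ray has $H_{vw}=G$, a contradiction. ∎

## 4. Commensurability

We use two classical facts, which are proved in Section 5.

**Lemma 4.** *$G$ is commensurable with $G^3=G\times G\times G$, and every nontrivial normal subgroup of $G$ has finite index.*

Let $\mathcal C$ be the class of groups commensurable with a direct power $G^k$, $k\ge0$. Call a group $P$ *tame* if, for every $Q\in\mathcal C$, every subdirect product $R\le P\times Q$ belongs to $\mathcal C$. Taking $Q=1$ shows that tame groups belong to $\mathcal C$.

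**Lemma 5.**

* (a) *$G$ is tame.*
* (b) *A group with a tame subgroup of finite index is tame. In particular, finite groups are tame.*
* (c) *A subdirect product of finitely many tame groups is tame.*

*Proof.* In each part let $P$ be the group in question, let $Q\in\mathcal C$, and let $R\le P\times Q$ be subdirect.

(a) The group $N=\{g:(g,1)\in R\}$ is normal in $G$, because $R$ projects onto $G$. If $N=1$, then $R\cong Q$. Otherwise $|G\times Q:R|=|G:N|$ is finite by Lemma 4. In both cases $R\in\mathcal C$.

(b) Let $P^*\le P$ be tame and of finite index. Then $R\cap(P^*\times Q)$ has finite index in $R$. It is a subdirect product of $P^*$ and a finite-index subgroup of $Q$, so it belongs to $\mathcal C$. Hence $R\in\mathcal C$. For finite $P$, take $P^*=1$.

(c) By induction we may assume that $P\le P_1\times P_2$ has two factors. The image $R^*$ of $R$ in $P_2\times Q$ is subdirect, so $R^*\in\mathcal C$. Then $R$ is a subdirect product of $P_1$ and $R^*$, so $R\in\mathcal C$. ∎

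**Proof of Theorem 1.** Let $H\le G$ be finitely generated. By Theorem 2 and Lemma 5(a),(b), all sections of $H$ at some level are tame. By (4) and Lemma 5(b),(c), $H_v$ is tame whenever $H_{v0},H_{v1},H_{v2}$ are. Moving up to the root, we find that $H$ is tame.

So $H$ is commensurable with some $G^k$, and $k\ge1$ if $H$ is infinite. By Lemma 4, $G^k$ is commensurable with $G^{k-2}$ whenever $k\ge3$. We may therefore take $k\in\{1,2\}$. ∎

## 5. The classical facts

For completeness we prove Lemma 4. The arguments are standard; see [GS1], [GS2] and [Gr].

*$G$ is a torsion group.* Otherwise choose $g$ of infinite order with $\ell(g)$ minimal. Some first-level section of $g^3$ has infinite order, so by Lemma 1(c) we may assume $g\in\mathrm{St}$. Then some $g_x$ has infinite order. Minimality and Lemma 1(a) give $g_x\in B$, which is absurd.

It follows that the finitely generated soluble group $G/G''$ is finite.

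*$G$ is commensurable with $G^3$.* Write $v*r$ for the automorphism that acts as $r$ below $v$ and trivially elsewhere. For $h\in G$,
$$h(v*r)h^{-1}=h(v)*(h_vrh_v^{-1}). \tag{7}$$
By (3), $bc=(ba^{-1},ab,1)$ and $db=(ab,1,ba^{-1})$. Hence
$$[bc,db]=0*[ba^{-1},ab].$$
The elements $ba^{-1}$ and $ab$ generate $G$, since their product is $b^{-1}$. So their commutator has normal closure $G'$. Since $G_0=G$, formula (7) gives $0*G'\le G'$, and then $x*G'\le G'$ for every $x\in X$. Thus the image of $\mathrm{St}$ in $G^3$ contains $G'\times G'\times G'$ and has finite index.

By induction we also get $v*G'\le G'$ for every vertex $v$.

*Nontrivial normal subgroups have finite index.* Let $N$ be normal in $G$, and let $g\in N$ move a vertex $v$ of level $n$. For $r,s\in v*G'$, the element $gr^{-1}g^{-1}$ is supported below $g(v)$, so it commutes with $r$ and $s$. Hence
$$[r,s]=[\,rgr^{-1}g^{-1},\,s\,]\in N.$$
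So $v*G''\le N$. By (7) and level-transitivity, $u*G''\le N$ for every $u$ of level $n$. Therefore $N$ contains every element that fixes level $n$ and has all its level-$n$ sections in $G''$. These elements form a subgroup of finite index in $G$, because $G/G''$ is finite. ∎

## 6. By-products

This section is not needed for Theorem 1. Its results are due to Garrido [Ga] for $G$ and to Francoeur and Leemann [FL] for torsion GGS groups.

### Subgroup separability

The induction of Section 4 also shows that every finitely generated subgroup of $G$ is closed in the profinite topology. This topology is Hausdorff, since the level stabilisers intersect trivially.

Let $\mathcal D$ consist of the subgroups $Q\le G^k$, $k\geq 0$, all of whose finite-index subgroups are closed in $G^k$. It is preserved by passing to finite-index subgroups and overgroups in $G^k$. Call $P\le G$ *good* if every subdirect product $R\le P\times Q$ with $Q\in\mathcal D$ belongs to $\mathcal D$.

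* A finite $P$ is good, since $R$ and $1\times Q$ then share a finite-index subgroup.
* $G$ is good. As in Lemma 5(a), a finite-index subgroup of $R$ either has finite index in $G\times Q$, or is the graph of a homomorphism $Q^*\to G$ with $Q^*$ of finite index in $Q$. In the first case it is a finite union of cosets of a product of closed subgroups. In the second case $Q^*$ is closed and its finite-index subgroups are relatively open. The homomorphism is therefore continuous, and its graph is closed.
* If $H_0,H_1,H_2$ are good, then so is $H$. Indeed, the continuous injection $\mathrm{St}\times G^k\to G^{3+k}$ maps $R\cap(\mathrm{St}\times G^k)$ onto a subdirect product of $H_0,H_1,H_2$ and a finite-index subgroup of $Q$. Adding one factor at a time shows that this image lies in $\mathcal D$. Taking preimages gives $R\cap(\mathrm{St}\times G^k)\in\mathcal D$, and so $R\in\mathcal D$.

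By Theorem 2, every finitely generated $H\le G$ is good. Taking $Q=1$ shows that $H$ is closed.

### Torsion GGS groups

Let $p$ be an odd prime and $X=\mathbb Z/p$. Let $b=(b,a^{e_1},\dots,a^{e_{p-1}})$, where the $e_x\in\mathbb Z/p$ are not all zero and have sum zero. Theorem 2 holds for $G=\langle a,b\rangle$ by the same proof, with $p$ in place of 3 and the following changes.

* Every nontrivial power of $b$ counts as one $b$-letter.
* Identity (5) becomes $\alpha(h_0)=\sum_{x\ne0}e_x\,\beta(h_{-x})$.
* In (6), require also $e_{t(0)}\ne0$. In Step 2 of Lemma 3, replace $1,2$ by two letters $x$ with $e_x\neq0$. Two such letters exist because the $e_x$ sum to zero.

These groups are finitely generated torsion groups that are regular branch over $\gamma_3(G)$ [FZ]. So they are commensurable with $G^p$, and their nontrivial normal subgroups have finite index [Gr, Theorem 4]. Section 4 now shows that every infinite finitely generated subgroup is commensurable with one of $G,G^2,\dots,G^{p-1}$.
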